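\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\CC}{\hat{\mathcal{C}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

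\begin{document}

\title[Deformation rings in higher rank]{Universal deformation rings, endo-trivial modules of higher rank, and defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20C05, 20D20}
\keywords{Universal deformation rings, endo-trivial modules, stable elements, source algebras, defect groups}

\begin{abstract}
Let $W$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$ of characteristic $p$, and let $P$ be a Sylow $p$-subgroup of a finite group $G$. We determine the versal deformation ring and the versal deformation of every $kG$-module whose restriction to $P$ is, up to free summands, a sum of $n$ copies of an endo-trivial module. The case $n=1$ is a theorem of Bleher, Chinburg and Soto. For indecomposable modules over algebraically closed fields, we show that this ring is a quotient of $WP$ if $P$ is abelian or of exponent $p$, and that its maximal torsion-free quotient is always a quotient of $WP$. These statements extend to blocks with arbitrary defect groups. The torsion cannot be ignored: for every $p$ we construct a simple module whose universal deformation ring is not a subquotient algebra of the group ring of a defect group. Thus a question of Bleher and Chinburg has a negative answer even for absolutely irreducible representations.
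\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a field $k$ of characteristic $p>0$, a complete discrete valuation ring $W$ of characteristic $0$ with residue field $k$, and a finite group $G$ with a Sylow $p$-subgroup $P\neq 1$. The lifts of a $kG$-module $V$ to $W$, and to all other complete local Noetherian $W$-algebras with residue field $k$, are governed by Mazur's versal deformation ring $R(G,V)$. This ring is universal if the stable endomorphism ring $\sEnd_{kG}(V)$ is $k$ \cite[Prop.~2.1]{bc}. An important case is that of endo-trivial modules, those for which $\End_k(V)$ is the sum of $k$ and a projective module. They were shown to lift over $W$ by Alperin \cite{alplift} for $p$-groups, and by Lassueur, Malle and Schulte \cite{lms} for all finite groups when $k$ is algebraically closed. Bleher, Chinburg and Soto \cite[Thm.~1.1]{bcs} then proved, for every $k$, that their universal deformation ring is the group ring $WG^{\ab,p}$ of the largest abelian $p$-quotient of $G$, and they described the universal deformation.

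This gave a positive answer, for endo-trivial modules, to the following question of Bleher and Chinburg \cite[Question~1.1]{bc}. If $\sEnd_{kG}(V)=k$ and $V$ lies in a block with defect group $D$, is $R(G,V)$ a subquotient of $WD$? Here and below, a \emph{subquotient} is a $W$-algebra isomorphic to a quotient of a $W$-subalgebra. The answer is negative in general, by examples of de Smit and Rainone for $p\ge5$ and of Bleher for all $p$ (see \cite{large}). In those examples $R(G,V)/pR(G,V)\cong k[[t]]$. This cannot happen for an absolutely simple module, whose universal deformation ring is generated by traces \cite{dsl} and is therefore finite over $W$. To our knowledge, the question has remained open for such modules.

We extend the theorem of \cite{bcs} to the following class. Call a $kG$-module $V$ \emph{endo-trivial of rank $n$}, where $n\ge1$, if
\begin{equation}
\label{eq:rank}
\Res_P V= (T\otimes_k k^n)\oplus F
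\end{equation}
with $T$ an endo-trivial $kP$-module, $k^n$ trivial and $F$ free. By \cite{carlson}, this amounts to $\sEnd_{kP}(V)\cong\Mat_n(k)$. Rank one gives the endo-trivial modules. The class also contains the simple modules of all groups with a normal Sylow $p$-subgroup, and more generally the modules with $T=k$, which Grodal \cite{grodal} classified by representations of the fundamental group of an orbit category.

To state the result, write $N_G(P)=P\rtimes H$. For $1\ne Q\le P$, the group $N_G(Q)$ acts by conjugation on $\sEnd_{kQ}(V)=\Mat_n(k)$. Put
$$P_V=\big\langle\, yuy^{-1}u^{-1}\ \big|\ 1\ne Q\le P,\ u\in Q,\ y\in N_G(Q)\text{ a $p'$-element acting trivially on }\sEnd_{kQ}(V)\,\big\rangle .$$
This is a normal subgroup of $N_G(P)$, modelled on Puig's hyperfocal subgroup \cite{puig}. Since $H$ is a $p'$-group, its action on $\Mat_n(k)$ lifts to an action on the $W$-algebra $\Mat_n(W)$, and we fix such a lift. For a finite $p$-group $\Pi$ on which $H$ acts, take an $n\times n$ matrix $X_u$ of variables for each $u\in\Pi$ and define
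\begin{equation}
\label{eq:ring}
\RR(\Pi)=W[[X_u: u\in\Pi]]\,\big/\,\big(X_{uv}-X_u-X_v-X_uX_v,\ \ X_{h(u)}-h(X_u)\ :\ u,v\in\Pi,\ h\in H\big),
\end{equation}
where each matrix stands for the collection of its entries.

\begin{thm}
\label{thm:main}
Let $V$ be an endo-trivial $kG$-module of rank $n$.
\begin{itemize}
\item[(i)] The versal deformation ring $R=R(G,V)$ is isomorphic to $\RR(P/P_V)$. We have $\sEnd_{kG}(V)\cong\Mat_n(k)^H$, and $R$ is universal if this algebra is $k$. If $n=1$, then $R\cong WG^{\ab,p}$.
\item[(ii)] Let $T_W$ be the lift of $T$ over $W$ with determinant one, and let $u\in P$ act on $R^n$ as $1+X_{uP_V}$. Then exactly one deformation of $V$ over $R$ restricts to the deformation $(T_W\otimes_WR^n)\oplus(\mathrm{free})$ of $(\ref{eq:rank})$, and it is the versal deformation of $V$.
\item[(iii)] Suppose $k$ is algebraically closed and $V$ is indecomposable. Then $\sEnd_{kG}(V)=k$, the block of $V$ has defect group $P$, and the following hold.
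\begin{itemize}
\item[(a)] As a $W$-module, $R$ is generated by at most $|P|$ elements. As a $W$-algebra, it is generated by at most $d(P)$ roots of unity of order dividing the exponent of $P$, where $d(P)$ is the minimal number of generators of $P$.
\item[(b)] The quotient of $R$ by its $W$-torsion ideal is a quotient algebra of $WP$.
\item[(c)] If $P$ is abelian or has exponent $p$, then $R$ is a quotient algebra of $WP$.
\end{itemize}
\end{itemize}
\end{thm}

For $n>1$ the ring $R$ need not be a group ring, or even flat over $W$ (Example \ref{ex:sl28}). One cannot allow $T$ to be an arbitrary endo-permutation module in part (iii): the module in \cite[Prop.~2]{large} restricts to an indecomposable endo-permutation module for $P=C_p\times C_p$, and its universal deformation ring is $\mathbb{Z}_p[[t]]/(pt)$.

The modules in part (iii) lie in blocks of maximal defect. We reach other blocks by imposing the hypothesis only on the corresponding module for a source algebra.

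\begin{thm}
\label{thm:block}
Suppose $k$ is algebraically closed. Let $B$ be a block of $WG$ with defect group $D\ne1$, source idempotent $i\in B^D$ and associated fusion system $\FF$. Let $V$ be an indecomposable $kG$-module in $B$ such that the $kD$-module $iV$ is endo-trivial of rank $n$.
\begin{itemize}
\item[(i)] We have $\sEnd_{kG}(V)=k$, and statements {\rm(a)--(c)} hold for $R(G,V)$ with $D$ in place of $P$.
\item[(ii)] If $n=1$, then $R(G,V)\cong W[D/\foc(\FF)]$, where $\foc(\FF)$ is the focal subgroup of $\FF$.
\end{itemize}
\end{thm}

Another consequence of Theorem \ref{thm:main} concerns simple modules.

\begin{cor}
\label{cor:solvable}
Suppose $k$ is algebraically closed and $G$ is $p$-solvable. If $V$ is a simple $kG$-module in a block with abelian defect group $D\ne1$, then $R(G,V)$ is a quotient algebra of $WD$.
\end{cor}

The proof in \cite{bcs} uses that tensoring with an endo-trivial module is a stable autoequivalence, which is false in rank $n>1$. Our main tool is instead an analogue for deformations of the Cartan--Eilenberg stable elements theorem, valid for every $kG$-module (Theorem \ref{thm:stable}). Its proof lifts an idempotent endomorphism of an induced module. This idea is close to the method of Lassueur and Th\'evenaz \cite{lt} for endo-$p$-permutation modules, and to Balmer's descent from Sylow subgroups \cite{balmer}. The use of equivariant homomorphisms, as in (\ref{eq:ring}), goes back to Boston \cite{boston} in the case where the image of $G$ has order prime to $p$. Relations between deformation rings and fusion in that case were studied by Meyer \cite{meyer}. For the action of the linear characters of $D/\foc(\FF)$ on a block, see \cite{linfoc}.

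Our second main result shows that the hypothesis on $P$ in (c) and the hypothesis on $D$ in Corollary \ref{cor:solvable} cannot be dropped, even if quotients are replaced by subquotients.

\begin{thm}
\label{thm:counter}
Suppose $k$ is algebraically closed. There is a finite solvable group $G$ with a normal Sylow $p$-subgroup $P$ of nilpotency class $2$, and a simple $kG$-module $V$, such that $R(G,V)$ is not a subquotient of $WP$. The dimension of $V$ is $2$ if $p$ is odd and $3$ if $p=2$.
\end{thm}

Here $P$ is the defect group of every block of $G$. By (a), the size of $R(G,V)$ as a $W$-module gives no obstruction. We show instead that no proper subalgebra of $WP$ can map onto $R(G,V)$, because of the lifts of $V$ to characteristic $0$, and that $WP$ itself cannot, because of a lift in characteristic $p$.

Section \ref{s:prelim} fixes notation, and Section \ref{s:stable} contains the stable elements theorem. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{s:endo}, and part (iii) in Section \ref{s:rings}. Section \ref{s:blocks} treats Theorem \ref{thm:block} and Corollary \ref{cor:solvable}, and Section \ref{s:counter} treats Theorem \ref{thm:counter}.

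All modules are finitely generated left modules. We write $\Tr_Q^G$ for the relative trace, $\tr$ for the trace of a linear map, and $\varphi^*M$ for the pullback of a module $M$ along a group homomorphism $\varphi$.

\section{Preliminaries}
\label{s:prelim}

We use the conventions of \cite[Sect.~2]{bcs}; see also \cite{mazur,dsl}. Let $\CC$ be the category of complete local commutative Noetherian $W$-algebras $R$ with residue field $k$. We denote the maximal ideal of $R$ by $m_R$ and put $\Gamma_n(R)=1+\Mat_n(m_R)$. A \emph{lift} of a $kG$-module $V$ over $R$ is an $R$-free $RG$-module $M$ with an identification $k\otimes_RM=V$. Two lifts are isomorphic if some $RG$-homomorphism between them reduces to $\mathrm{id}_V$. Such a map is bijective by Nakayama's lemma. The isomorphism classes, called \emph{deformations}, form the set $\Def_G(V,R)$.

The versal deformation ring $R(G,V)$ carries a deformation for which the induced map
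$$\Hom_{\CC}(R(G,V),R)\to\Def_G(V,R)$$
is surjective for all $R$ and bijective for the dual numbers $k[\epsilon]$. This determines the ring up to isomorphism. It is universal if the map is always bijective. Recall that a morphism in $\CC$ is surjective if and only if it is injective on the tangent spaces $\Hom_{\CC}(-,k[\epsilon])$.

The next two lemmas are standard.

\begin{lemma}
\label{lem:lift}
Let $M$ and $M'$ be lifts over $R$ of $kG$-modules $V$ and $V'$.
\begin{itemize}
\item[(i)] Every homomorphism $V\to V'$ that factors through a projective module lifts to an $RG$-homomorphism $M\to M'$.
\item[(ii)] An idempotent of $\End_{kG}(V)$ that lifts to $\End_{RG}(M)$ lifts to an idempotent.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the map has the form $\Tr_1^G(f)$, and we lift the linear map $f$. In (ii), iterating $e\mapsto 3e^2-2e^3$ on any lift gives a sequence converging $m_R$-adically to an idempotent.
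\end{proof}

\begin{lemma}
\label{lem:sz}
Let a finite $p'$-group $H$ act on the $k$-algebra $\Mat_n(k)$. Let $\mathcal{H}$ be a closed subgroup of $H\times\Aut_{R\text{-}\mathrm{alg}}(\Mat_n(R))$ that projects onto $H$ and consists of pairs $(h,\beta)$ in which $\beta$ lifts the action of $h$. Then $\mathcal{H}\to H$ has a homomorphic section, and any two are conjugate under the kernel. In particular, the action of $H$ lifts to $\Mat_n(R)$, uniquely up to conjugation by $\Gamma_n(R)$.
\end{lemma}

\begin{proof}
The kernel is complete for its filtration by congruence modulo the powers of $m_R$. The successive quotients are abelian groups killed by $p$, so their first and second $H$-cohomology vanish. Sections and conjugating elements are thus obtained by successive approximation. The last statement follows because all automorphisms of a matrix algebra over a commutative local ring are inner.
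\end{proof}

\section{Stable lifts}
\label{s:stable}

In this section $V$ is an arbitrary $kG$-module. Let $D$ be a subgroup of $G$, let $i\in(WG)^D$ be an idempotent, and put $A=iWGi$. We assume that there are finitely many $x_s\in (WG)^Di$ and $y_s\in i(WG)^D$ such that
\begin{equation}
\label{eq:sep}
\sum_s\Tr_D^G(x_sy_s)\quad\text{acts as the identity on }V.
\end{equation}
This holds for $D=P$ and $i=1$, with $x_1=[G:P]^{-1}$ and $y_1=1$.

A lift $L$ over $R$ of the $kD$-module $iV$ is called \emph{stable} if the structure map $A\to\End_k(iV)$ lifts to a homomorphism of $WD$-$WD$-bimodules $A\to\End_R(L)$. This homomorphism is not required to be multiplicative.

\begin{thm}
\label{thm:stable}
For every $R$ in $\CC$, the map $M\mapsto iM$ is a bijection from $\Def_G(V,R)$ onto the set of classes of stable lifts in $\Def_D(iV,R)$.
\end{thm}

\begin{proof}
The lift $iM$ is stable because it is an $A$-module. If $\theta:iM\to iM'$ is an isomorphism of lifts, then $\sum_s\Tr_D^G(x_s\theta y_s):M\to M'$ is an $RG$-homomorphism that reduces to $\mathrm{id}_V$ by (\ref{eq:sep}). So the map is injective.

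Let $L$ be a stable lift, with bimodule homomorphism $f:A\to\End_R(L)$. Let $G$ act on $I=\Hom_{WD}(iWG,L)$ by $(g\xi)(z)=\xi(zg)$. Since $iWG$ is projective over $WD$, the module $I$ is a lift of $\bar I=\Hom_{WD}(iWG,iV)$. Define $kG$-homomorphisms $\iota:V\to\bar I$ and $\tau:\bar I\to V$ by
$$\iota(v)(z)=zv,\qquad \tau(\xi)=\sum_s\sum_{g\in[G/D]}gx_s\,\xi(y_sg^{-1}).$$
Then $\tau\iota=\mathrm{id}_V$ by (\ref{eq:sep}), so $\iota\tau$ is an idempotent with image $\iota(V)$. For $\xi\in I$ and $z\in iWG$, put
$$\varepsilon(\xi)(z)=\sum_s\sum_{g\in[G/D]}f(zgx_s)\,\xi(y_sg^{-1}).$$
Right $WD$-linearity of $f$ shows that this is independent of the coset representatives, and left $WD$-linearity shows that $\varepsilon(\xi)\in I$. Replacing $g$ by $hg$ gives $\varepsilon(h\xi)(z)=\varepsilon(\xi)(zh)$ for $h\in G$. Thus $\varepsilon$ is an $RG$-endomorphism of $I$ lifting $\iota\tau$.

By Lemma \ref{lem:lift}(ii), $\iota\tau$ lifts to an idempotent $e$. Then $M=eI$ is a lift of $V$, identified with $\iota(V)$. The map $iM\to L$, $\xi\mapsto\xi(i)$, is $RD$-linear and reduces to the identity of $iV$.
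\end{proof}

\begin{rem}
\label{rem:stable}
Let $Q\le D$, let $\varphi:Q\to D$ be an injective homomorphism, and let $a\in A$ satisfy $au=\varphi(u)a$ for all $u\in Q$. If $L$ is stable, then the action of $a$ on $iV$ lifts to an $RQ$-homomorphism $\Res_QL\to\varphi^*L$.

Conversely, suppose $A$ has a $W$-basis permuted by $D\times D$ in which each element $a$ has a stabilizer of the form $\{(\varphi(u),u):u\in Q\}$. If the action of each basis element lifts in this way, then $L$ is stable: choose lifts for orbit representatives and extend them equivariantly. For $D=P$ and $i=1$ this applies to the basis $G$, where $g\in G$ gives
$$Q_g=P\cap g^{-1}Pg,\qquad \varphi_g:Q_g\to P,\quad \varphi_g(u)=gug^{-1}.$$
There is no condition when $Q_g=1$.
\end{rem}

\section{Endo-trivial modules of higher rank}
\label{s:endo}

We begin with a $p$-group $Q\neq1$, an endo-trivial $kQ$-module $T$ and a free $kQ$-module $F$. The dimension of $T$ is prime to $p$, and $\End_k(T)$ is the sum of $k\cdot\mathrm{id}_T$ and a projective module. By Alperin's theorem \cite{alplift} (see \cite[Lemma~3.1]{bcs} for arbitrary $k$ and $W$), $T$ has a lift $T_W$ over $W$. After twisting by a power of its determinant, we may assume that $T_W$ has determinant one.

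Put $V=(T\otimes_kk^n)\oplus F$, and identify $\Mat_n(k)$ with $\sEnd_{kQ}(V)$ by $a\mapsto(1\otimes a)\oplus0$. A homomorphism $\rho:Q\to\Gamma_n(R)$ makes $R^n$ into an $RQ$-module $R^n_\rho$. It gives the lift
$$M(\rho)=(T_W\otimes_WR_\rho^n)\oplus F_R$$
of $V$, where $F_R$ is the free $RQ$-module lifting $F$. For $n=1$, the next lemma is essentially the case of $p$-groups in \cite[Thm.~1.1]{bcs}.

\begin{lemma}
\label{lem:local}
With this notation, the following hold.
\begin{itemize}
\item[(i)] Every lift of $V$ over $R$ is isomorphic to some $M(\rho)$.
\item[(ii)] Let $f\in\End_{kQ}(V)$ have stable class $a\in\Mat_n(k)$. Then $f$ lifts to a homomorphism $M(\rho)\to M(\rho')$ if and only if $a$ lifts to some $\tilde a\in\Mat_n(R)$ with $\tilde a\rho(u)=\rho'(u)\tilde a$ for all $u\in Q$. In particular, $M(\rho)$ and $M(\rho')$ are isomorphic lifts if and only if $\rho$ and $\rho'$ are conjugate under $\Gamma_n(R)$.
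\item[(iii)] Up to isomorphism, $T_W$ is the only lift of $T$ over $W$ with determinant one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M$ be a lift. The map $k^n\to\Hom_k(T,V)$, $v\mapsto(t\mapsto t\otimes v)$, is the inclusion of a direct summand with a projective complement. By Lemma \ref{lem:lift}, this decomposition lifts to $\Hom_W(T_W,M)$. So the inclusion lifts to a map $R^n_\rho\to\Hom_W(T_W,M)$ for some $\rho$. Its adjoint $T_W\otimes_WR^n_\rho\to M$ lifts the inclusion of $T\otimes_kk^n$ in $V$. Adding a lift $F_R\to M$ of the inclusion of $F$, we obtain an isomorphism of lifts $M(\rho)\to M$.

(ii) By Lemma \ref{lem:lift}(i), we may assume $f=(1\otimes a)\oplus0$. If $\tilde a$ exists, then $(1\otimes\tilde a)\oplus0$ lifts $f$. Conversely, a lift of $f$ has a $Q$-invariant component in $\End_W(T_W)\otimes_W\Hom_R(R^n_\rho,R^n_{\rho'})$. Applying $(\dim_kT)^{-1}\tr$ to the first factor gives $\tilde a$.

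(iii) By (i), any lift is a twist of $T_W$ by a character $\lambda$ of $Q$. Its determinant is $\lambda^{\dim T}$, which is trivial only if $\lambda$ is.
\end{proof}

Now let $V$ be a $kG$-module with a fixed decomposition (\ref{eq:rank}). Restricting this decomposition identifies $\sEnd_{kQ}(V)$ with $\Mat_n(k)$ for all $1\ne Q\le P$, compatibly with restriction. If $Q_g\neq1$, then $f\mapsto gfg^{-1}$ therefore induces an automorphism $\alpha_g$ of $\Mat_n(k)$, which can be computed on any non-trivial subgroup of $Q_g$. We have $\alpha_u=1$ for $u\in P$. Moreover, $\alpha_{g'g}=\alpha_{g'}\alpha_g$ whenever some subgroup $Q\ne1$ and its conjugates by $g$ and $g'g$ all lie in $P$. On $N_G(Q)$, these automorphisms give the action used in the introduction.

\begin{lemma}
\label{lem:criterion}
Let $\rho:P\to\Gamma_n(R)$ be a homomorphism. Then $M(\rho)$ is stable if and only if, for each $g\in G$ with $Q_g\ne1$, some $R$-algebra automorphism $\beta$ of $\Mat_n(R)$ lifting $\alpha_g$ satisfies
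$$\beta(\rho(u))=\rho(gug^{-1})\qquad\text{for all }u\in Q_g.$$
\end{lemma}

\begin{proof}
Write $Q=Q_g$ and $\varphi=\varphi_g$. The action of $g$ is an isomorphism $\Res_QV\to\varphi^*V$. The endo-trivial modules $\Res_QT$ and $\varphi^*T$ have the same dimension, and each has exactly one non-projective indecomposable summand. So they are isomorphic by the Krull--Schmidt theorem. Lemma \ref{lem:local}(iii) gives an isomorphism $\theta:\Res_QT_W\to\varphi^*T_W$. Choose also an isomorphism $\eta:\Res_QF_R\to\varphi^*F_R$. Then
$$(\theta\otimes1)\oplus\eta:\ M(\rho\circ\varphi)\to\varphi^*M(\rho)$$
is an isomorphism of $RQ$-modules. Its reduction $\Theta$ commutes with all the maps $(1\otimes b)\oplus 0$.

Let $a\in\GL_n(k)$ be the stable class of $\Theta^{-1}g\in\Aut_{kQ}(V)$. Then $\alpha_g$ is conjugation by $a$. By Lemma \ref{lem:local}(ii), the action of $g$ lifts to a homomorphism $\Res_QM(\rho)\to\varphi^*M(\rho)$ if and only if some lift of $a$ conjugates $\rho|_Q$ to $\rho\circ\varphi$. The automorphisms lifting $\alpha_g$ are exactly the conjugations by lifts of $a$. Now apply Remark \ref{rem:stable}.
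\end{proof}

\begin{lemma}
\label{lem:fusion}
If $Q_g\ne1$, then there is $x\in N_G(P)$ such that $\alpha_g=\alpha_x$ and $gug^{-1}\equiv xux^{-1}$ modulo $P_V$ for all $u\in Q_g$.
\end{lemma}

\begin{proof}
By Alperin's fusion theorem \cite{alpfusion}, we can write $g=x'g_r\cdots g_1$ with $x'\in N_G(P)$ and with $g_j$ a $p$-element of $N_G(Q_j)$. Here $Q_j\le P$ contains the conjugate of $Q_g$ by $g_{j-1}\cdots g_1$, and $N_P(Q_j)$ is a Sylow $p$-subgroup of $N_G(Q_j)$.

The kernel $K_j$ of the action of $N_G(Q_j)$ on $\Mat_n(k)$ is normal and contains $N_P(Q_j)$. Hence it contains $g_j$, so $\alpha_{g_j}=1$. Since $K_j=N_P(Q_j)O^p(K_j)$, we have $g_j=u_jy_j$, where $u_j\in N_P(Q_j)$ and $y_j$ is a product of $p'$-elements of $K_j$. By the definition of $P_V$, we get $g_jwg_j^{-1}\equiv u_jwu_j^{-1}$ modulo $P_V$ for $w\in Q_j$. Take $x=x'u_r\cdots u_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)} and {\rm(ii)}]
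The ring $\RR(P/P_V)$ represents the functor $\mathcal{X}$ that sends $R$ to the set of $H$-equivariant homomorphisms $\rho:P\to\Gamma_n(R)$ trivial on $P_V$.

Let $\rho\in\mathcal{X}(R)$. Given $g$ with $Q_g\ne 1$, write the element of Lemma \ref{lem:fusion} as $x=vh$ with $v\in P$ and $h\in H$. The action of $h$ followed by conjugation by $\rho(v)$ is an automorphism $\beta$ as in Lemma \ref{lem:criterion}. So $M(\rho)$ is stable, and by Theorem \ref{thm:stable} it is the restriction of a unique deformation of $V$. This defines a natural map
\begin{equation}
\label{eq:nat}
\mathcal{X}(R)\to\Def_G(V,R).
\end{equation}

To prove that (\ref{eq:nat}) is surjective, it suffices by Lemma \ref{lem:local} and Theorem \ref{thm:stable} to show that any $\rho$ with $M(\rho)$ stable has a $\Gamma_n(R)$-conjugate in $\mathcal{X}(R)$. Let $1\ne Q\le P$, and let $y\in N_G(Q)$ be a $p'$-element with $\alpha_y=1$. By Lemma \ref{lem:criterion}, there is $c\in\Gamma_n(R)$ with $c\rho(u)c^{-1}=\rho(yuy^{-1})$ for $u\in Q$. The powers $c^{p^j}$ tend to $1$, and $y^{p^j}=y$ for infinitely many $j$. Hence $\rho(u)=\rho(yuy^{-1})$, and $\rho$ is trivial on $P_V$.

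Next, apply Lemma \ref{lem:sz} to the group of pairs $(h,\beta)$ such that $\beta$ lifts $\alpha_h$ and $\beta\circ\rho=\rho\circ\varphi_h$. This group projects onto $H$ by Lemma \ref{lem:criterion}. So $\rho$ is equivariant for some lift to $\Mat_n(R)$ of the action of $H$. That lift is $\Gamma_n(R)$-conjugate to the fixed one, and so a conjugate of $\rho$ lies in $\mathcal{X}(R)$.

Suppose $\rho,\rho'\in\mathcal{X}(R)$ have the same image under (\ref{eq:nat}). Then $c\rho=\rho'c$ for some $c\in\Gamma_n(R)$. If $R=k[\epsilon]$, then $\Gamma_n(R)$ is abelian and $\rho=\rho'$. This proves that $\RR(P/P_V)$ is versal, with the versal deformation described in (ii). For general $R$, we may replace $c$ by its average over $H$. If $\Mat_n(k)^H=k$, then $\Mat_n(R)^H=R$ because $H$ is a $p'$-group. In this case $c$ is scalar and (\ref{eq:nat}) is always bijective.

By the stable elements theorem in Tate cohomology \cite[Thm.~XII.10.1]{ce}, $\sEnd_{kG}(V)$ is the subalgebra of $\Mat_n(k)$ fixed by all $\alpha_g$. By Lemma \ref{lem:fusion}, this is $\Mat_n(k)^H$.

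Finally, let $n=1$. By Lemma \ref{lem:criterion} and the focal subgroup theorem \cite[Thm.~7.3.4]{gor}, $M(\rho)$ is stable exactly when $\rho$ is trivial on $P\cap[G,G]$. Since $P/(P\cap[G,G])\cong G^{\ab,p}$, we obtain $\Def_G(V,R)\cong\Hom(G^{\ab,p},1+m_R)$. This functor is represented by $WG^{\ab,p}$.
\end{proof}

\section{The structure of the deformation rings}
\label{s:rings}

We now show that the rings (\ref{eq:ring}) are generated by determinants of $p$-elements on eigenspaces of commuting $p'$-elements. These determinants are roots of unity, and they provide the surjections from group rings.

\begin{prop}
\label{prop:ring}
Suppose $k$ is algebraically closed and $\Mat_n(k)^H=k$. Let $\Pi$ be a finite $p$-group on which $H$ acts, let $R=\RR(\Pi)$, and let $m$ be the dimension of the tangent space of $R$.
\begin{itemize}
\item[(i)] We have $m\le d(\Pi)$, and the $W$-algebra $R$ is generated by $m$ elements of $1+m_R$ of order dividing the exponent of $\Pi$.
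\item[(ii)] If $\Pi$ is abelian or has exponent $p$, then $R$ is a quotient of $W\Pi$.
\item[(iii)] The quotient of $R$ by its $W$-torsion ideal is a quotient of $W\Pi^{\ab}$.
\item[(iv)] The $W$-module $R$ is generated by at most $|\Pi|$ elements.
\end{itemize}
\end{prop}

\begin{proof}
Each $h\in H$ acts on $\Mat_n(W)$ as conjugation by some $a_h\in\GL_n(W)$. By Hensel's lemma, we can scale $a_h$ so that it has finite order prime to $p$. It is then diagonalizable over $W$. The reductions $\bar a_h$ form a projective representation of $H$, which comes from a module $E=k^n$ for a finite central extension $\tilde H$ of $H$ of order prime to $p$. This module is simple because $\Mat_n(k)^H=k$. Hence $p\nmid n$, the $\bar a_h$ span $\Mat_n(k)$, and every $kH$-module $Y$ satisfies
\begin{equation}
\label{eq:mult}
\dim_k\Hom_{kH}(Y,\Mat_n(k))=\dim_k\Hom_{k\tilde H}(Y\otimes_kE,E)\le\dim_kY.
\end{equation}
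Let $\rho:\Pi\to\Gamma_n(R)$ be the homomorphism $u\mapsto1+X_u$.

(i) The tangent space of $R$ is the space $\mathcal{T}(\Pi)$ of $H$-equivariant homomorphisms $\phi$ from $\Pi$ to the additive group $\Mat_n(k)$. These factor through the Frattini quotient, so $m\le d(\Pi)$ by (\ref{eq:mult}).

Let $h\in H$, let $u\in C_\Pi(h)$, and let $e\in\Mat_n(W)$ be one of the eigenprojections of $a_h$. Then $\rho(u)$ commutes with $a_h$, and hence with $e$. So we can define
$$\delta(h,u,e)=\det\big(\rho(u)\,|\,eR^n\big)\in1+m_R.$$
Its order divides that of $u$. Its differential is the linear form $\phi\mapsto\tr(\bar e\phi(u))$ on $\mathcal{T}(\Pi)$.

Suppose all these forms vanish at $\phi$. For each $h$, the homomorphism $\Pi\to k$, $u\mapsto\tr(\bar a_h\phi(u))$, then vanishes on $C_\Pi(h)$. It is $h$-invariant, since $\phi(h(u))=\bar a_h\phi(u)\bar a_h^{-1}$, so it also vanishes on $[\Pi,h]$. By coprime action, $\Pi=C_\Pi(h)[\Pi,h]$. Thus $\tr(\bar a_h\phi(u))=0$ for all $h$ and $u$, and so $\phi=0$.

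We can therefore choose $m$ of the elements $\delta(h,u,e)$ whose differentials form a basis of $\mathcal{T}(\Pi)^*$. They generate a finite $p$-subgroup $\Delta$ of $1+m_R$. The morphism $W\Delta\to R$ is injective on tangent spaces, and hence surjective.

(ii) If $\Pi$ has exponent $p$, then $\Delta$ is elementary abelian of rank at most $d(\Pi)$, so it is a quotient of $\Pi$. If $\Pi$ is abelian, then it is a direct product of $H$-invariant homocyclic subgroups $\Pi_j$ \cite[Thm.~5.2.2]{gor}, and $\mathcal{T}(\Pi)=\bigoplus_j\mathcal{T}(\Pi_j)$. The argument in (i), applied to $\Pi_j$, gives at most $d(\Pi_j)$ elements $\delta(h,u,e)$ with $u\in\Pi_j$ whose differentials form a basis of $\mathcal{T}(\Pi_j)^*$. The group they generate is a quotient of $\Pi_j$, because $\Pi_j$ is homocyclic. Taking all $j$ together, we can again choose $\Delta$ to be a quotient of $\Pi$.

(iii) Let $\Pi'=[\Pi,\Pi]$. The idempotent $\varepsilon=|\Pi'|^{-1}\sum_{z\in\Pi'}\rho(z)$ of $\Mat_n(R[1/p])$ is $H$-invariant, and hence scalar. If $\varepsilon\ne1$, then some homomorphism from $R[1/p]$ to an algebraically closed field sends $\varepsilon$ to $0$. This gives an $n$-dimensional representation of $\Pi$ in characteristic $0$ with no linear constituent, contradicting $p\nmid n$. So $\varepsilon=1$, and $\rho$ is trivial on $\Pi'$ modulo torsion. Therefore $R$ modulo torsion is a quotient of $\RR(\Pi^{\ab})$, and we apply (ii).

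(iv) Consider the $H$-equivariant linear map $W\Pi\otimes_W\Mat_n(W)\to\Mat_n(R)$, $u\otimes a\mapsto\rho(u)a$. Its image is spanned by the elements $\rho(u)a_h$, so it is a subalgebra containing $\Mat_n(W)$. It therefore equals $\Mat_n(R_1)$ for a subalgebra $R_1$ of $R$ that contains the entries of all $\rho(u)$. By (i), $R_1=R$. Taking $H$-invariants, we see that $R$ is a quotient of $(W\Pi\otimes_W\Mat_n(W))^H$. This free $W$-module has rank at most $|\Pi|$ by (\ref{eq:mult}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)}]
The algebra $\sEnd_{kG}(V)\cong\Mat_n(k)^H$ is local because $V$ is indecomposable and not projective. It is semisimple because it is the endomorphism ring of a module for a twisted group algebra of the $p'$-group $H$. So it is $k$. Since $\Res_PV$ has a summand of dimension prime to $p$, the module $V$ has vertex $P$, and so $P$ is a defect group of its block. Statements (a)--(c) follow from Proposition \ref{prop:ring} with $\Pi=P/P_V$.
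\end{proof}

The proof shows that in (c) it is enough for $P/P_V$ to be abelian or of exponent $p$.

\begin{example}
\label{ex:sl28}
Let $k$ be algebraically closed of characteristic $2$, and let $G=\mathrm{SL}_2(8)\rtimes\mathrm{Gal}(\mathbb{F}_8/\mathbb{F}_2)$. Then $P\cong C_2^3$ is a trivial intersection subgroup and $H=C_7\rtimes C_3$. The Green correspondent $V$ of a $3$-dimensional simple $kN_G(P)$-module is endo-trivial of rank $3$. We have $P_V=1$, since $H$ acts faithfully on $\Mat_3(k)$.

The six off-diagonal matrix units afford the six non-trivial characters of $C_7$. It follows that $\mathcal{T}(P)$ is spanned by one element $\phi$, whose values span the space $\langle e_{21},e_{32},e_{13}\rangle$ for a suitably ordered eigenbasis. Thus $R=R(G,V)$ is generated by one determinant $1+t$, and $(1+t)^2=1$. The ideal $(t)$ is the kernel of the map $R\to W$ given by the trivial homomorphism. So, after scaling $\phi$, we can write $\rho(u)=1+t\Phi(u)$ with $\Phi(u)$ lifting $\phi(u)$. The $\rho(u)$ commute while the $\phi(u)$ do not. Hence $t^2=0$, and then $2t=0$. Conversely, $\phi$ lifts to an equivariant homomorphism $P\to\Mat_3(W/2W)$. Therefore $R(G,V)\cong W[t]/(t^2,2t)$.
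\end{example}

\section{Blocks with arbitrary defect groups}
\label{s:blocks}

In this section $k$ is algebraically closed, and $B=WGb$, $D$, $i$ and $\FF$ are as in Theorem \ref{thm:block}. Put $A=iWGi$ and $N=N_G(D)$, and let $c$ be the Brauer correspondent of $b$ in $WN$.

\begin{rem}
\label{rem:source}
We use the following facts on source algebras, most of which are due to Puig. See \cite[Sects.~6.4, 6.14, 6.15, 8.2 and 8.7]{linbook}, and also \cite{alr} for (2) and \cite{kuelshammer} for (3).
\begin{itemize}
\item[(1)] We have $b\in\Tr_D^G(B^DiB^D)$. Any two source idempotents in $B^D$ are conjugate under the group generated by $N$ and the units of $(WG)^D$.
\item[(2)] If $j\in(WNc)^D$ is a source idempotent of $c$, then $jf$ is a source idempotent of $b$ for some idempotent $f\in B^N$.
\item[(3)] Multiplication by $j$ is a Morita equivalence from $WNc$ to $jWNj$. As an interior $D$-algebra, $jWNj$ is isomorphic to a direct factor of $W[D\rtimes H]$ for some finite $p'$-group $H$.
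\item[(4)] The algebra $A$ has a basis as in Remark \ref{rem:stable} for which all the maps $\varphi$ belong to $\FF$.
\item[(5)] Let $Q\le D$ be fully $\FF$-centralized. The two-sided ideal of $kC_G(Q)$ generated by $\mathrm{Br}_Q(i)$ is a block $kC_G(Q)e_Q$, and $\Aut_\FF(Q)$ is induced by $N_G(Q,e_Q)$. Every morphism of $\FF$ is a composite of restrictions of $\FF$-automorphisms of such subgroups.
\end{itemize}
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:block}]
By (1), condition (\ref{eq:sep}) holds, so Theorem \ref{thm:stable} applies.

(i) By (1) and (2), we may assume that $i=jf$. Put $G_0=D\rtimes H$, with $H$ as in (3). For each lift $M$ of $V$ over $R$, the action of $D$ on $iM=j(fM)$ extends naturally to $G_0$. The resulting map $\Def_G(V,R)\to\Def_{G_0}(iV,R)$ is injective by Theorem \ref{thm:stable}. Hence there is a morphism $R(G_0,iV)\to R(G,V)$ that is injective on tangent spaces, and so surjective.

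Every indecomposable summand of the $kG_0$-module $iV$ has the form $jY$, where $Y$ is an indecomposable summand of the summand $cfV$ of $\Res_NV$. If $jY$ is not projective, then its restriction to $D$ has an endo-trivial summand, so $Y$ and $V$ have vertex $D$. By the Green correspondence, only one indecomposable summand of $\Res_NV$ has vertex $D$, counting multiplicity. So $\sEnd_{kG_0}(iV)$ is local. As in the proof of Theorem \ref{thm:main}(iii), it equals $k$, and $R(G_0,iV)$ satisfies (a)--(c) for $D$. These properties pass to the quotient $R(G,V)$.

Let $\theta\in\End_{kG}(V)$. After subtracting a scalar, we may assume that $\theta|_{iV}=\Tr_1^D(\eta)$ for some linear map $\eta$. Then $\theta=\sum_s\Tr_1^G(x_s\eta y_s)$ by (\ref{eq:sep}). Thus $\sEnd_{kG}(V)=k$.

(ii) Let $T=iV$. By Lemma \ref{lem:local}, the deformations of $T$ over $R$ correspond bijectively to the homomorphisms $\lambda:D\to1+m_R$, through $M(\lambda)=T_W\otimes_WR_\lambda$. By Theorem \ref{thm:stable}, it suffices to show that $M(\lambda)$ is stable if and only if $\lambda$ is trivial on $\foc(\FF)$. The latter means that $\lambda\circ\varphi=\lambda|_Q$ for all $\varphi:Q\to D$ in $\FF$.

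First let $Q\ne1$ be fully centralized, and let $\varphi\in\Aut_\FF(Q)$ be induced by $g\in N_G(Q,e_Q)$. By (5), there are $z_s,z'_s\in WC_G(Q)$ with $\sum_s\mathrm{Br}_Q(z_s'g^{-1}igz_s)=e_Q$. Put $a_s=igz_si$ and $a'_s=iz'_sg^{-1}i$. These elements act as $kQ$-homomorphisms
$$a_s:\Res_QT\to\varphi^*T,\qquad a'_s:\varphi^*T\to\Res_QT.$$
The element $i-\sum_sa'_sa_s$ lies in the kernel of $\mathrm{Br}_Q$. Modulo $m_W$ it is a sum of relative traces from proper subgroups of $Q$, so it has trace $0$ on $V$. As $p\nmid\dim_kT$, some $a'_sa_s$ has non-zero trace on $T$, and is therefore a stable automorphism of $\Res_QT$.

Both $\Res_QT$ and $\varphi^*T$ are indecomposable in the stable category, so this $a_s$ is a stable isomorphism. The two modules have equal dimension, so they are isomorphic. Lemma \ref{lem:local}(iii) gives
\begin{equation}
\label{eq:TW}
\Res_QT_W\cong\varphi^*T_W.
\end{equation}
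If $M(\lambda)$ is stable, then the action of $a_s$ lifts to a homomorphism $\Res_QM(\lambda)\to\varphi^*M(\lambda)$. By (\ref{eq:TW}) and Lemma \ref{lem:local}(ii), this forces $\lambda\circ\varphi=\lambda|_Q$. By the last statement of (5), both this conclusion and (\ref{eq:TW}) hold for every morphism $\varphi:Q\to D$ of $\FF$.

Conversely, let $\lambda$ be trivial on $\foc(\FF)$. By (\ref{eq:TW}), $\Res_QM(\lambda)\cong\varphi^*M(\lambda)$ for every $\varphi:Q\to D$ in $\FF$. Every endomorphism of $\Res_QT$ is a scalar plus a map factoring through a projective module, so it lifts to $\Res_QM(\lambda)$. Hence every homomorphism $\Res_QT\to\varphi^*T$ lifts. By (4) and Remark \ref{rem:stable}, $M(\lambda)$ is stable.
\end{proof}

\begin{rem}
For a nilpotent block, $D/\foc(\FF)=D^{\ab}$. The proof of \cite[Cor.~1.2]{bcs} on nilpotent blocks likewise yields $WD^{\ab}$, and the ring $WG^{\ab,p}$ in the statement of that corollary should be read accordingly.
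\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:solvable}]
By a theorem of Dade, in the form given by Harris and Linckelmann \cite{hl}, a block of a $p$-solvable group with abelian defect group is Morita equivalent over $W$ to its Brauer correspondent. By Remark \ref{rem:source}(3), it is thus Morita equivalent to a direct factor of $W[D\rtimes H]$ for a $p'$-group $H$. Morita equivalences over $W$ preserve universal deformation rings \cite[Prop.~2.5]{klein}. Since $D$ acts trivially on every simple $k[D\rtimes H]$-module, Theorem \ref{thm:main}(iii) applies with $T=k$.
\end{proof}

\section{Simple modules and subquotients of group rings}
\label{s:counter}

In this section $k$ is algebraically closed. Put $q=p^2$. Let $\ell=2$ if $p$ is odd, and let $\ell=3$ if $p=2$. Let $\omega\in W$ be a primitive $\ell$-th root of unity. The ring $\OO=\mathbb{Z}_p[\omega]$ has $\mathbb{Z}_p$-basis $\{1\}$ if $p$ is odd and $\{1,\omega\}$ if $p=2$. Its residue field $\OO/p\OO$ is contained in $\mathbb{F}_q$, and a bar denotes reduction to this field.

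Let $C_U=\mathrm{diag}(1,\omega,\ldots,\omega^{\ell-1})$, let $C_X$ be the permutation matrix sending each standard basis vector cyclically to the next, and let $C_Y=C_X^{-1}C_U$. Then
\begin{equation}
\label{eq:clock}
C_XC_Y=C_U,\qquad C_YC_X=\omega C_U.
\end{equation}
These matrices generate a subgroup $H\le\GL_\ell(W)$ of order $\ell^3$ that acts irreducibly on $V=k^\ell$. For $Z\in\{U,X,Y\}$, define a character $\chi_Z:H\to\langle\omega\rangle$ by $hC_Zh^{-1}=\chi_Z(h)C_Z$. Each $\chi_Z$ is surjective, and $\chi_U=\chi_X\chi_Y$.

Put $U=\OO/pq\OO$, $r=|U|$ and $X=Y=(\OO/q\OO)^r$. Let $P$ be the set $U\times X\times Y$ with the group law
$$(u,x,y)(u',x',y')=(u+u'+q\,(x\cdot y'),\ x+x',\ y+y'),$$
where $x\cdot y'$ is the standard bilinear form. We regard $U$, $X$ and $Y$ as subgroups of $P$. Then $U$ is central, $[P,P]=qU$, and $P^{\ab}=(\OO/q\OO)^{2r+1}$. Let $H$ act on the three factors as multiplication by $\chi_U$, $\chi_X$ and $\chi_Y$. Put $G=P\rtimes H$, and inflate $V$ to $G$.

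A $p'$-element of $G$ acting trivially on $\End_k(V)$ is conjugate to a scalar matrix in $H$, so it centralizes $P$. Hence $P_V=1$, and $R(G,V)=\RR(P)$ by Theorem \ref{thm:main}. Let $\rho:P\to\Gamma_\ell(R(G,V))$ be the universal equivariant homomorphism.

Taking the above basis of $\OO$ in each coordinate gives generators $g_1,\ldots,g_d$ of $P$ whose images form a $\mathbb{Z}/q$-basis of $P^{\ab}$. We number them so that $g_1,\ldots,g_{2m}$ are those in $X$ and $Y$, where $m=(\ell-1)r$. Note that
\begin{equation}
\label{eq:count}
d-|U|>2m-r\ge m.
\end{equation}
Let $K'$ be a finite extension of the fraction field of $W$ that splits $P$ and contains a primitive $q$-th root of unity $\zeta$. Its valuation ring $W'$ belongs to $\CC$. Put $\pi=\zeta-1$ and $\zeta_p=\zeta^p$, so that $\zeta_p-1\in\pi^pW'\subseteq\pi^2W'$.

We will use the following source of equivariant homomorphisms. The matrix $C_Z$ has order prime to $p$ and is conjugate to $\omega C_Z$. So its eigenvalues are $\mu_Z\omega^a$, $a\in\mathbb{Z}/\ell$, for some $\mu_Z\in W$, and we take $\mu_U=1$. Let $e_{Z,a}\in\Mat_\ell(W)$ be the corresponding projections of rank one. If $\chi_Z(h)=\omega^b$, then $he_{Z,a}h^{-1}=e_{Z,a-b}$. Consequently, for any $R$ in $\CC$ and any homomorphism $\lambda:Z\to1+m_R$, the formula
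\begin{equation}
\label{eq:rholambda}
\rho_\lambda(z)=\sum_{a\in\mathbb{Z}/\ell}\lambda(\omega^az)\,e_{Z,a}
\end{equation}
defines an $H$-equivariant homomorphism $Z\to\Gamma_\ell(R)$.

\begin{lemma}
\label{lem:points}
There are $t_1,\ldots,t_d\in R(G,V)$ and $W$-algebra homomorphisms $\beta_0,\ldots,\beta_d:R(G,V)\to W'$ with $\beta_i(t_j)=\delta_{ij}\pi$ for $0\le i\le d$ and $1\le j\le d$.
\end{lemma}

\begin{proof}
Let $Z_j\in\{U,X,Y\}$ be the factor containing $g_j$, and put $t_j=\tr(e_{Z_j,0}\,\rho(g_j))-1$. Let $\beta_0$ correspond to the trivial homomorphism $P\to\Gamma_\ell(W')$. For $i\ge1$, let $\lambda_i$ be the character of $Z_i/qZ_i$ that sends $g_i$ to $\zeta$ and the other generators in $Z_i$ to $1$. Let $\beta_i$ correspond to the composite of the projection $P\to Z_i/qZ_i$ with $\rho_{\lambda_i}$. Then $\beta_i(t_j)$ equals $\lambda_i(g_j)-1$ if $g_j$ lies in the factor $Z_i$, and it equals $0$ otherwise.
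\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $S$ be a $W$-subalgebra of $WP$. Suppose there are $s_1,\ldots,s_d\in S$ and $W$-algebra homomorphisms $\beta_0,\ldots,\beta_d:S\to W'$ with $\beta_i(s_j)=\delta_{ij}\pi$. Then $S=WP$.
\end{lemma}

\begin{proof}
Every simple module for the subalgebra $K'\otimes_WS$ of $K'P$ is a composition factor of the restriction of $K'P$. So for each $i$ there is an irreducible $K'$-representation $\sigma_i$ of $P$ whose restriction to $S$ has $\beta_i$ as a composition factor. In particular, $\beta_i(s)$ is an eigenvalue of $\sigma_i(s)$ for all $s\in S$.

The monomials $(g_1-1)^{a_1}\cdots(g_{2m}-1)^{a_{2m}}$ with $0\le a_j<q$ form a basis of $WP$ over the central local subring $WU$. For $s\in WP$, let $\kappa(s)\in WU$ be the coefficient of $1$. Let $\lin(s)\in k^{2m}$ be the vector of residues of the coefficients of $g_1-1,\ldots,g_{2m}-1$.

Let $\sigma$ be any irreducible $K'$-representation of $P$. It maps $U$ to scalars, and for $j,l\le2m$ we have
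$$\sigma(g_j)\sigma(g_l)=\zeta_p^{b_{jl}}\sigma(g_l)\sigma(g_j),$$
where $(b_{jl})$ is an alternating matrix over $\mathbb{F}_p$. It is the matrix of the form $\nu(\bar x\cdot\bar y'-\bar x'\cdot\bar y)$ on $X/pX\oplus Y/pY$, where the linear map $\nu:\OO/p\OO\to\mathbb{F}_p$ is given by the restriction of $\sigma$ to $qU$. If $\sigma$ is not linear, then $\nu\neq0$, and so $(b_{jl})$ is non-degenerate.

\smallskip
\emph{Step 1: if $\kappa(s)=0$ and $\lin(s)=0$, then every eigenvalue of $\sigma(s)$ has larger valuation than $\pi$.}
Put $\xi_j=(\sigma(g_j)-1)/\pi$ for $j\le2m$. Since $g_j^q=1$, each $\xi_j$ is integral over $W'$. With $\eta=\zeta_p^{b_{jl}}$, we have
$$\xi_j\xi_l=\eta\,\xi_l\xi_j+\frac{\eta-1}{\pi^2}\,(1+\pi\xi_j+\pi\xi_l),$$
and $(\eta-1)/\pi^2\in W'$. So the $W'$-algebra $\Omega$ generated by the $\xi_j$ is spanned by finitely many ordered monomials. All its elements therefore have integral eigenvalues. The hypothesis on $s$ gives $\sigma(s)\in\pi\, m_{W'}\Omega$, which proves the claim.

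\smallskip
\emph{Step 2: the subspace $\lin(S)$ of $k^{2m}$ has dimension greater than $m$.}
Let $L$ be the set of $c\in W^d$ with $\kappa(\sum_jc_js_j)=0$. It is a direct summand of $W^d$, and its rank is greater than $m$ by (\ref{eq:count}). If $c\in L\setminus m_WL$, then some coordinate $c_i$ is a unit, and $\sigma_i(\sum_jc_js_j)$ has the eigenvalue $c_i\pi$. By Step 1, $\lin(\sum_jc_js_j)\ne0$. Thus $L/m_WL$ embeds in $\lin(S)$.

\smallskip
\emph{Step 3: all the $\sigma_i$ are linear.}
Suppose $\sigma=\sigma_i$ is not linear. The ring $\Lambda=\sigma(W'P)$ is $W'$-free and local with residue field $k$, and $\Lambda/(\zeta_p-1)\Lambda$ is commutative. For $s,s'\in WP$, let $\{s,s'\}\in k$ be the residue of the element $(\zeta_p-1)^{-1}\sigma(ss'-s's)$ of $\Lambda$. This pairing is $WU$-bilinear, it is a derivation in each variable, and $\{g_j,g_l\}=b_{jl}$. It vanishes on monomials of degree $0$ or at least $2$. Hence
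$$\{s,s'\}=\sum_{j,l}b_{jl}\,\lin(s)_j\,\lin(s')_l .$$
By Step 2, $\lin(S)$ is not totally isotropic for this non-degenerate form. So $\sigma(ss'-s's)$ is invertible for some $s,s'\in S$. But it has the eigenvalue $\beta_i(ss'-s's)=0$, a contradiction.

\smallskip
\emph{Step 4: conclusion.}
Let $J$ be the augmentation ideal of $WP$. Write $s_j\equiv w_j+\sum_{l=1}^dc_{jl}(g_l-1)$ modulo $J^2$, with $w_j,c_{jl}\in W$. Since $P^{\ab}$ has exponent $q$, Step 3 gives $\sigma_i(J)\subseteq\pi W'$. Therefore, for $1\le i,j\le d$,
$$\delta_{ij}=\frac{\sigma_i(s_j)-\sigma_0(s_j)}{\pi}\equiv\sum_{l=1}^dc_{jl}\,\frac{\sigma_i(g_l)-\sigma_0(g_l)}{\pi}\pmod{\pi W'}.$$
So $(c_{jl})$ is invertible, and the images of the $s_j-w_j$ span $\mathrm{rad}(kP)/\mathrm{rad}^2(kP)$. They therefore generate $kP$, and $S=WP$ by Nakayama's lemma.
\end{proof}

\begin{lemma}
\label{lem:notquot}
The $W$-algebra $R(G,V)$ is not a quotient of $WP$.
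\end{lemma}

\begin{proof}
Let $R$ be the commutative local $k$-algebra with basis $1,t,\ldots,t^q,a_1,\ldots,a_r,b_1,\ldots,b_r$ and multiplication determined by
$$t^{q+1}=ta_i=tb_i=a_ia_j=b_ib_j=0,\qquad a_ib_j=\delta_{ij}(1-\bar\omega)^{-1}t^q.$$
The group $1+tk[t]\subseteq R$ has exponent $pq$. So there is a homomorphism $\lambda:U\to1+tk[t]$ with $\lambda(u)\equiv1+\bar ut$ modulo $t^2$, which we define on a $\mathbb{Z}/pq$-basis. Let $\rho_U=\rho_\lambda$ be as in (\ref{eq:rholambda}). Since $\OO/p\OO\subseteq\mathbb{F}_q$, we have $\lambda(qu)=1+\bar ut^q$, and hence
$$\rho_U(qu)=1+\bar u\,t^qC_U.$$
Define equivariant homomorphisms on $X$ and $Y$ by
$$\rho_X(x)=1+\Big(\sum_i\bar x_ia_i\Big)C_X,\qquad\rho_Y(y)=1+\Big(\sum_i\bar y_ib_i\Big)C_Y.$$
Their values commute with those of $\rho_U$, because $ta_i=tb_i=0$. By (\ref{eq:clock}),
$$\rho_X(x)\rho_Y(y)-\rho_Y(y)\rho_X(x)=(\bar x\cdot\bar y)\,t^qC_U.$$
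As $t^qm_R=0$, this says that $\rho_X(x)\rho_Y(y)=\rho_U(q(x\cdot y))\rho_Y(y)\rho_X(x)$. Thus $(u,x,y)\mapsto\rho_U(u)\rho_Y(y)\rho_X(x)$ is an $H$-equivariant homomorphism $P\to\Gamma_\ell(R)$.

The image of the corresponding morphism $R(G,V)\to R$ contains the matrix entry $\lambda(1)$, and $(\lambda(1)-1)^q=t^q\ne0$. If $R(G,V)$ were a quotient of $WP$, then this image would be a quotient of $kP^{\ab}$. That is impossible, since every non-unit of $kP^{\ab}$ has $q$-th power zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Take $G$ and $V$ as above, and suppose that a $W$-subalgebra $S$ of $WP$ maps onto $R(G,V)$. Lift the elements $t_j$ of Lemma \ref{lem:points} to $S$, and compose the $\beta_i$ with the surjection. Lemma \ref{lem:rigid} gives $S=WP$, which contradicts Lemma \ref{lem:notquot}.
\end{proof}

\end{document}
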